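\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Exactly transparent one-point interfaces for the Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an interface between touching grids for the Schr\"odinger equation that passes one number in each direction and produces no error. For centered differences of any order $2p$ and any bounded potential, on a fine enough grid, the interface scheme is the homogeneous scheme written in other variables. The change of variables is orthogonal and is exponentially localized at the interface. A version that modifies only $r$ rows on each side differs from the homogeneous scheme by $O(e^{-cr})$ per time step, uniformly over all frequencies. For smooth solutions this bound gains any prescribed power of the mesh width. Hence, with $r$ fixed, the scheme converges with the full order $2p$, preserves the norm, and can be integrated explicitly with essentially the time step of the homogeneous scheme. We also prove that for $p\ge2$ no one-point interface can do better than exponentially in $r$.
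\end{abstract}

\section{Introduction}

A centered difference operator of order $2p$ reaches $p$ points to each side. When a computation is divided among several grids, each of them therefore needs $p$ layers of values from its neighbor at every stage. Penalty methods based on summation by parts (SBP) \cite{CNG} reduce this traffic by using one-sided operators and coupling the grids only where they touch. They are stable, but the interface reflects part of each wave and usually lowers the order.

Reula \cite{Reula} proposed a norm preserving coupling for the Schr\"odinger equation in which each grid sends only its end value. With an operator of interior order eight he observed third order convergence. The coupling needs a large interaction factor, and so a semi-implicit integrator. It was extended to the wave equation in \cite{Parisi}. Nissen, Kreiss and Gerritsen \cite{NKG1,NKG2} gave SBP schemes without a large factor, which pass the value and the normal derivative. For diagonal norms the established rate is $\min(2p,p+2)$; see \cite{NKG2,WK,SN}, and \cite{AWW} for nonconforming grids. The boundary error can be reduced with block norms, whose closures have order $2p-2$ \cite{MN,WZ}, or with optimized nodes \cite{MNW}. In all these results the interface error is bounded by a fixed power of the mesh width times high derivatives of the solution. Such bounds give no control of waves with few points per wavelength.

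Here we show that, for grids of equal spacing, passing a single value need not cost any accuracy. The symbol of the centered operator takes each value twice, as that of the three-point operator does. We use this to find an orthogonal change of variables near the interface after which the two grids interact through one point only. The resulting scheme has the spectrum of the homogeneous one and, for the free equation, reflects nothing at any wavenumber. For its version with $r$ modified rows we prove
\[
\|\Psi^{I}(t)-\Psi(t)\|\le C\,t\,e^{-cr}\,h^{2k-2}\,\|H^k\Psi(0)\|,\qquad k=0,\dots,m .
\]
Here $\Psi^I$ and $\Psi$ are the solutions with and without interfaces, $h$ is the mesh width, $H$ is the discrete Hamiltonian, and $m$ can be chosen at will, independently of $p$.

The closest idea known to us is that of Druskin, Mamonov and Zaslavsky \cite{DMZ}. They lower the communication in wave simulations by replacing whole subdomains with reduced models in block tridiagonal form, accurate in a chosen frequency range. Our transformation leaves the interior stencil in place and covers the whole spectrum. Processing the initial data and the output in order to gain accuracy is also a known device; see \cite{Geevers} for finite elements.

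The next section builds the scheme, first for the free equation, then with a potential, and then with finitely many modified rows. The last section treats time stepping, convergence, the optimality of the factor $e^{-cr}$, and time dependent potentials in several dimensions. All results are analytical, and no numerical runs are reported.

\section{Numerical scheme}

We consider, on a circle or on the line,
\[
i\partial_t\Phi=-\partial_x^2\Phi+V(x)\Phi ,
\]
with $V$ real and bounded. Let $x_j=jh$ and $(Ty)_j=2y_j-y_{j+1}-y_{j-1}$. The centered approximation of $-h^2\partial_x^2$ of order $2p$ is
\[
A=q(T),\qquad q(\mu)=\sum_{k=1}^{p}\frac{2\,((k-1)!)^2}{(2k)!}\,\mu^k ,
\]
where $q$ is the truncated series of $4\arcsin^2(\sqrt\mu/2)$. The spectrum of $A$ on the line is $[0,\Lambda]$, with $\Lambda=q(4)<\pi^2$. The construction uses only that $q(0)=0$ and $q'>0$ on $[0,4]$. The \emph{homogeneous scheme} is
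\begin{equation}\label{hom}
i\partial_t\Psi=H\Psi,\qquad H=h^{-2}M,\quad M=A+W,\quad W=\operatorname{diag}(h^2V(x_j)).
\end{equation}

We start with one interface, at $j=0$, on the grid $\Z$. Let $P_-,P_0,P_+$ be the projections on $j<0$, $j=0$ and $j>0$. A self-adjoint matrix $B$ has a \emph{one-point interface} if
\begin{equation}\label{one}
P_+BP_-=0 .
\end{equation}
To evaluate $Bu$, the grid $j\le0$ then sends only $u_0$, and the grid $j>0$ sends only the number $\sum_{j>0}B_{0j}u_j$. We look for such a $B$ and for an orthogonal $U$, and solve
\begin{equation}\label{scheme}
i\partial_tu=h^{-2}Bu,\qquad u(0)=U^T\Psi(0),\qquad \Psi^I:=Uu .
\end{equation}

We write $\|\cdot\|$ for the $l^2$ norm and its operator norm, and $l^2_a$ for the space with norm $\|y\|_a=\|(e^{a|j|}y_j)\|$. For $a>0$, let $\K_a$ be the Banach space of bounded operators $l^2_{-a}\to l^2_a$. The entries of its elements are $O(e^{-a(|i|+|j|)})$, and any matrix with a faster exponential decay of this form belongs to it. The space $\K_a$ is closed under transposition and under multiplication by bounded banded matrices. If $K,K'\in\K_a$ and $X$ is bounded on $l^2$, then $KXK'\in\K_a$. If $\chi$ is the projection on $|j|\le r$, then
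\begin{equation}\label{cut}
\|K-\chi K\chi\|_{\K_b}\le 2e^{-(a-b)r}\|K\|_{\K_a},\qquad 0\le b\le a ,
\end{equation}
where $b=0$ stands for the operator norm on $l^2$.

\subsection{The free equation}

Identify $y$ with the function $\sum_jy_je^{ij\xi}$. Then $A$ is multiplication by $q(\mu)$, with $\mu=4\sin^2(\xi/2)$. Define a new wavenumber $\theta(\xi)$ by
\[
\theta(0)=0,\qquad \theta'(\xi)=q'(\mu)\sqrt{\frac{\mu}{q(\mu)}\,\frac{4-\mu}{\Lambda-q(\mu)}} .
\]
For $p=2$, for example, $\theta'=2(6+\mu)/\sqrt{(12+\mu)(16+\mu)}$. Since $q'>0$ on $[0,4]$, both quotients extend to positive analytic functions there. So $\theta'$ is positive, even, periodic and analytic. On $(0,\pi)$ it is the derivative of $2\arcsin\sqrt{q(\mu)/\Lambda}$. Hence $\theta$ is an odd analytic diffeomorphism of the circle, and $q(\mu)=\Lambda\sin^2(\theta/2)$.

The operator
\[
(\Theta f)(\xi)=\sqrt{\theta'(\xi)}\,f(\theta(\xi))
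\]
is unitary, and its matrix is real because $\theta$ is odd. It satisfies
\[
A=\Theta J\Theta^T,\qquad J=\tfrac{\Lambda}{4}T .
\]
The matrix $J$ has a one-point interface, but $\Theta$ changes the variables on the whole grid. We keep from it only the three projections
\[
\Pi_s=\Theta P_s\Theta^T,\qquad s\in\{-,0,+\},
\]
which satisfy $\Pi_+A\Pi_-=0$. The next lemma rotates the $P_s$ into the $\Pi_s$ locally. Its ingredients are classical: the kernel computation for circle diffeomorphisms \cite{PS}, the area argument for uniqueness in conformal welding, and the intertwining of projections by a polar factor \cite{Kato}.

\begin{lemma}\label{free}
The operator $R_0=\sum_s\Pi_sP_s$ is invertible. The orthogonal matrix $U_0=R_0(R_0^TR_0)^{-1/2}$ satisfies $U_0P_s=\Pi_sU_0$, and $U_0-I\in\K_{\gamma_0}$ for some $\gamma_0>0$. In particular $B_0=U_0^TAU_0$ has a one-point interface.
\end{lemma}

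\begin{proof}
With respect to $d\xi'/2\pi$, the kernel of $P_0$ is $1$, and $P_+-P_-$ has the principal value kernel $i\cot\frac{\xi-\xi'}2$. By a change of variables, $\Pi_0-P_0$ and $(\Pi_+-\Pi_-)-(P_+-P_-)$ have the kernels
\[
\sqrt{\theta'(\xi)\theta'(\xi')}-1,\qquad
i\sqrt{\theta'(\xi)\theta'(\xi')}\,\cot\frac{\theta(\xi)-\theta(\xi')}2-i\cot\frac{\xi-\xi'}2 .
\]
The two simple poles on the diagonal have the same residue and cancel. Both kernels are thus analytic on the torus, and their Fourier coefficients decay exponentially. As $\sum\Pi_s=\sum P_s=I$, all three $\Pi_s-P_s$ belong to some $\K_{\gamma_0}$. So does $R_0-I=\sum(\Pi_s-P_s)P_s$, which is therefore compact.

For invertibility it is now enough to show that $\Pi_s$ is injective on the range of $P_s$. For $s=0$ this follows from $\int\sqrt{\theta'}\,d\xi>0$. Suppose that $f=P_+f$ and $\Pi_+f=0$. Then $f=(P_+-\Pi_+)f$ is analytic, and $f=\Theta g$ where $g$ has only frequencies $j\le0$. The function $f^2$ has a periodic primitive $F$ with only positive frequencies. Since $f^2d\xi=g^2d\theta$, the function $G=F\circ\theta^{-1}$ is a periodic primitive of $g^2$, and so has only frequencies $j\le0$. The integral $\frac1{2\pi i}\int\bar F\,dF$ does not depend on the parametrization. Hence
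\[
\sum_{j>0}j|F_j|^2=\sum_{j\le0}j|G_j|^2\le0 ,
\]
and $f=0$. The case $s=-$ is symmetric.

We have $R_0P_s=\Pi_sR_0$, and $R_0^TR_0=\sum P_s\Pi_sP_s$ commutes with each $P_s$. This gives $U_0P_s=\Pi_sU_0$. Finally, $K=R_0^TR_0-I$ lies in $\K_{\gamma_0}$, and $(I+K)^{-1/2}=I-\frac12K+K\varphi(K)K$ with $\varphi$ continuous on the spectrum of $K$. Thus $U_0-I\in\K_{\gamma_0}$.
\end{proof}

\subsection{The potential}

The potential cannot be ignored, since $U_0^TWU_0$ in general violates \eqref{one}. A further small rotation repairs this exactly, with no smoothness assumption on $V$.

\begin{theorem}\label{exact}
For every $p$ there are $\varepsilon,\gamma,C>0$ with the following property. For each real diagonal $W$ with $\|W\|\le\varepsilon$ there is an orthogonal $U$ such that
\[
\|U-I\|_{\K_\gamma}\le C,\qquad \|U-U_0\|_{\K_\gamma}\le C\|W\| ,
\]
and $B=U^TMU$ has a one-point interface. With this pair, the solutions of \eqref{scheme} and \eqref{hom} satisfy $\Psi^I(t)=\Psi(t)$ for all data and all $t$.
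\end{theorem}

\begin{proof}
\emph{A half-line problem.} For $z\in[0,\Lambda]$, the function $q(2-\zeta-\zeta^{-1})-z$ has $2p$ zeros, symmetric under $\zeta\mapsto1/\zeta$. Two of them, counted with multiplicity, are on the unit circle. The divided difference of $q$ is positive on $[0,4]^2$. So we can fix $\alpha\in(0,\gamma_0)$ such that, for all these $z$, no other zero lies in $e^{-\alpha}\le|\zeta|\le e^\alpha$. We claim that
\[
\mathcal L(z)=P_+(B_0-z):\ l^2_\alpha(j\ge0)\longrightarrow l^2_\alpha(j\ge1)
\]
is invertible for $z\in[0,\Lambda]$.

On $l^2_\alpha(j\ge1)$, the operator $P_+(A-z)P_+$ is similar to the Toeplitz operator whose symbol is the above function on $|\zeta|=e^\alpha$. This circle encloses $p+1$ zeros and a pole of order $p$, so the winding number is $1$. A Toeplitz operator with a continuous nonvanishing symbol is Fredholm, with index minus the winding number \cite{BS}. The perturbation $B_0-A\in\K_{\gamma_0}$ is compact on $l^2_\alpha$, and the point $j=0$ adds one dimension to the domain. Thus $\mathcal L(z)$ has index zero.

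By Lemma~\ref{free}, $O=\Theta^TU_0$ is orthogonal and commutes with each $P_s$, and $B_0=O^TJO$. If $\mathcal L(z)y=0$, then $w=Oy\in l^2(j\ge0)$ satisfies $((J-z)w)_j=0$ for $j\ge1$. Both characteristic roots of this recurrence have modulus one, so $w=0$. The claim follows.

\emph{The linearized equation.} Choose a contour $\Gamma$ around $[0,\Lambda]$, symmetric about the real axis, such that $\mathcal L(z)$ is invertible on and inside it. The operator $B_-=P_-B_0P_-$ on $l^2(j<0)$ has its spectrum in $[0,\Lambda]$, and $e^{-\gamma|j|}B_-e^{\gamma|j|}\to B_-$ in norm as $\gamma\to0$. Fix $\gamma\in(0,\alpha)$ so small that the spectrum of $B_-$ on $l^2_{-\gamma}(j<0)$ lies inside $\Gamma$. Put
\[
\mathcal H=l^2_{-\gamma}(j<0)\oplus l^2_\alpha(j\ge0).
\]
Bounded banded matrices and elements of $\K_{\gamma_0}$ act boundedly on $\mathcal H$. Let $\mathcal Y$ be the Banach space of real bounded operators on $\mathcal H$ with $Y=P_+YP_-$. For $Y\in\mathcal Y$ we define, as in Rosenblum's solution of the Sylvester equation \cite{Rosenblum},
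\begin{equation}\label{syl}
Z(Y)=\frac1{2\pi i}\oint_\Gamma\mathcal L(z)^{-1}Y(z-B_-)^{-1}dz,\qquad S(Y)=Z(Y)-Z(Y)^T .
\end{equation}
The matrix $Z$ is real and maps $l^2_{-\gamma}(j<0)$ to $l^2_\alpha(j\ge0)$. So $Z^T$ maps $l^2_{-\alpha}(j\ge0)$ to $l^2_\gamma(j<0)$. It follows that $S(Y)$ is bounded by $C\|Y\|_{\mathcal Y}$, both on $\mathcal H$ and in $\K_\gamma$. Moreover,
\begin{align}
P_+[B_0,S(Y)]P_-&=P_+B_0Z-P_+ZB_-\notag\\
&=\frac1{2\pi i}\oint_\Gamma\Big(Y(z-B_-)^{-1}+P_+\mathcal L(z)^{-1}Y\Big)dz=Y ,\label{lin}
\end{align}
because $\mathcal L(z)^{-1}$ is holomorphic inside $\Gamma$.

\emph{The full equation.} The map
\[
\mathcal F(Y,W)=P_+e^{-S(Y)}\big(B_0+U_0^TWU_0\big)e^{S(Y)}P_-
\]
is analytic from $\mathcal Y\times l^\infty$ to $\mathcal Y$ and vanishes at $(0,0)$. By \eqref{lin}, its derivative in $Y$ there is the identity. For small $W$, the implicit function theorem gives a zero with $\|Y\|_{\mathcal Y}\le C\|W\|$. Take $U=U_0e^{S(Y)}$.
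\end{proof}

For $V=0$ and every $\xi$, the sequence $U_0^T(e^{ij\xi})$ is a generalized eigenvector of $B_0$ and equals $e^{ij\xi}+O(e^{-\gamma|j|})$ on both sides. So there is neither reflection nor phase shift, even for the shortest waves on the grid.

\subsection{Finitely many rows}

A computation needs a closure of finite width. Simply cutting off $B-M$ would leave an error $h^{-2}e^{-cr}$ in the equation, which grows under refinement at fixed $r$. We therefore cut in a way that remains exact on the slowly varying solutions of $M^my=0$.

\begin{theorem}\label{finite}
For all $p,m\ge1$ there are $\varepsilon,c,\delta,C,r_1>0$ with the following property. If $\|W\|\le\varepsilon$ and $r\ge r_1$, there are an orthogonal $U_r$ and a real symmetric $B_r$ with a one-point interface such that $U_r-I$ and $B_r-M$ are supported in $|i|,|j|\le r$, and $E=U_rB_rU_r^T-M$ satisfies
\begin{equation}\label{defect}
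\|Ey\|\le Ce^{-cr}\|M^ky\|_{-\delta},\qquad y\in l^2_{-\delta},\quad k=0,\dots,m .
\end{equation}
\end{theorem}

\begin{proof}
Take $U,B,\gamma$ from Theorem~\ref{exact}, and set $\delta=c=\gamma/8$ and $\eta=e^{-\gamma r/4}$. Constants below do not depend on $r$ or $W$, and $r$ is large.

\emph{Step 1: the slowly varying solutions.} The operator $T$ has a bounded right inverse on $l^2_{-\delta}$, obtained by solving $Ty=f$ outward from $y_0=y_1=0$. Write $A=q_1(T)T$. The symbol of $q_1(T)$ has no zero in $e^{-\alpha}\le|\zeta|\le e^\alpha$, so $q_1(T)$ is invertible on $l^2_{-\delta}$. Hence $A$ has a bounded right inverse $G_0$ on this space, and the kernel of $A^m$ there consists of the polynomials of degree less than $2m$.

For small $W$, the operator $G=G_0(I+WG_0)^{-1}$ is a right inverse of $M$. Then $I-G^mM^m$ is a projection onto $\ker M^m$ that depends continuously on $W$. Applied to $1,j,\dots,j^{2m-1}$, it gives a basis of this kernel, which we take as the columns of a matrix $X$. The kernel is invariant under $M$, so $MX=XN$ for some $2m\times2m$ matrix $N$.

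Let $\tilde X=U^TX$. The columns of $\tilde X-X$ are bounded in $l^2_\gamma$. For $W=0$ the columns of $\tilde X$ are monomials plus decaying sequences, so they are independent on each half-line. They are then independent on $1\le\pm j\le r_0$ for some $r_0$, and by continuity this holds uniformly for small $W$. So there are bounded matrices $F_\pm$, with $2m$ columns supported in $1\le\pm j\le r_0$, such that
\begin{equation}\label{dual}
F_\pm^T\tilde X=I .
\end{equation}

\emph{Step 2: making $\tilde X-X$ vanish for $|j|>r-p$.} Let $\rho$ be the projection on $j>r-p$. For a matrix $d=\rho d$ with $2m$ columns in $l^2_{\gamma/2}$, put $S_+=dF_+^T-F_+d^T$. This matrix is antisymmetric, is supported in $i,j\ge1$, and has norm $O(\|d\|_{\gamma/2})$ in $\K_{\gamma/2}$. By \eqref{dual}, $\rho S_+\tilde X=d$. So the equation $\rho e^{S_+}\tilde X=\rho X$ reads
\[
d=\rho(X-\tilde X)-\rho\,(e^{S_+}-I-S_+)\tilde X .
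\]
In $l^2_{\gamma/2}$ the first term is $O(\eta^2)$. The second is $O(\|d\|_{\gamma/2}^2)$, with Lipschitz constant $O(\|d\|_{\gamma/2})$. The contraction principle gives a solution $d=O(\eta^2)$. Construct $S_-$ in the same way on the left.

Replace $U$ by $Ue^{-S_+-S_-}$, and update $B=U^TMU$ and $\tilde X=U^TX$. The new factor commutes with each $P_s$, so \eqref{one} still holds. The matrices $U-I$ and $B-M$ are bounded in $\K_{\gamma/2}$. As $\tilde X$ has changed by $O(\eta^2)$, we can renormalize $F_\pm$ to keep \eqref{dual}. Now $\tilde X-X$ is supported in $|j|\le r-p$.

\emph{Step 3: cutting off $U$.} Put $K=U^T-I$. Since $KX$ is supported in $|j|\le r$,
\[
(\chi\tilde X)^T\chi\tilde X-(\chi X)^T\chi X=X^T(K+K^T+K^TK)X=0 .
\]
Call the common Gram matrix $\mathcal G$. It is bounded below by \eqref{dual}. The matrices $Q=\chi X\mathcal G^{-1/2}$ and $\tilde Q=\chi\tilde X\mathcal G^{-1/2}$ have orthonormal columns. Regard $\hat U=\chi U^T\chi$ as a matrix on $|j|\le r$. By \eqref{cut}, $\hat U^T\hat U=I+O(\eta)$ and $\hat UQ=\tilde Q+O(\eta)$, whence also $\tilde Q^T\hat U=Q^T+O(\eta)$. Therefore
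\[
R=\tilde QQ^T+(I-\tilde Q\tilde Q^T)\,\hat U\,(I-QQ^T)
\]
equals $\hat U+O(\eta)$. It satisfies $RQ=\tilde Q$ and $R^T\tilde Q=Q$. Let $U_r^T$ be $R(R^TR)^{-1/2}$, extended by the identity. It is orthogonal, and
\begin{equation}\label{Ur}
U_r^TX=\tilde X,\qquad \|U_r-U\|\le C\eta .
\end{equation}

\emph{Step 4: cutting off $B$.} Put $D=B-M$ and $D'=D-\chi D\chi$. From $B\tilde X=U^TMX=\tilde XN$ we get
\[
D\tilde X=(\tilde X-X)N-M(\tilde X-X).
\]
So $D\tilde X$, and with it $D'\tilde X$, is supported in $|j|\le r$. For $r\ge p$ we have $P_+D'P_-=0$, and also $D'_{00}=0$. Thus $D'=D'_++D'_-$, with $D'_\pm$ symmetric and supported in $\pm i,\pm j\ge0$.

The matrices $d_\pm=D'_\pm\tilde X$ are then supported in $0\le\pm j\le r$, and they are $O(\eta)$ in $l^2_{\gamma/4}$ by \eqref{cut}. The matrices $\tilde X^Td_\pm=\tilde X^TD'_\pm\tilde X$ are symmetric and $O(\eta)$. Define
\[
\Delta_\pm=d_\pm F_\pm^T+F_\pm d_\pm^T-F_\pm(\tilde X^Td_\pm)F_\pm^T,\qquad
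B_r=M+\chi D\chi+\Delta_++\Delta_- .
\]
Each $\Delta_\pm$ is symmetric, is supported in $0\le\pm i,\pm j\le r$, and satisfies $\Delta_\pm\tilde X=d_\pm$. Hence $B_r$ has a one-point interface, and
\begin{equation}\label{Br}
B_r\tilde X=B\tilde X=\tilde XN,\qquad \|B_r-B\|\le C\eta .
\end{equation}

\emph{Step 5: the defect.} The matrix $E$ is supported in $|i|,|j|\le r+p$. By \eqref{Ur} and \eqref{Br}, $\|E\|\le C\eta$ and $EX=U_r\tilde XN-XN=0$. Since $y-G^mM^my$ is in the span of $X$,
\[
\|Ey\|=\|EG^mM^my\|\le C\eta\,e^{\delta(r+p)}\|G^mM^my\|_{-\delta}\le Ce^{-cr}\|M^my\|_{-\delta}.
\]
The cases $k<m$ follow because $M$ is bounded on $l^2_{-\delta}$.
\end{proof}

Now take a circle or a line with any number of interfaces, at least $2r+2p+1$ points apart. At each one apply Theorem~\ref{finite}, with $W$ extended periodically in the case of a circle, and insert the finite blocks $U_r-I$ and $B_r-M$. From here on $U$ and $B$ denote the assembled matrices. The defects of different interfaces have disjoint supports. Summing the squares of \eqref{defect} gives
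\begin{equation}\label{global}
UBU^T=M+E,\qquad \|Ey\|\le Ce^{-cr}\|M^ky\|,\quad k=0,\dots,m ,
\end{equation}
with $C$ and $c$ depending only on $p$ and $m$.

The coupling can be put in the form used in \cite{Reula}. Rotate the variables $u_1,\dots,u_r$ so that the vector $(B_{j0})_{j\ge1}$ points along the first axis, and absorb the rotation in $U$. This leaves $E$ unchanged, and $B_{01}$ becomes the only entry linking the two grids. The scheme is then
\[
i\partial_tu_j=h^{-2}(B^\flat u)_j+L\,(u_0-u_1)(\delta_{j0}-\delta_{j1}),\qquad L=-h^{-2}B_{01},
\]
where $B^\flat$ has no entries across the interface. Only the two end values are exchanged, and $|L|\le h^{-2}\|B\|$. For the exact free interface $|L|=\Lambda/(4h^2)<2.5\,h^{-2}$, whereas the accurate runs in \cite{Reula} used $L=10^3h^{-2}$ or more.

The matrix $U$ does mix values from both sides. It is applied once to the initial data, and afterwards only when output is wanted within $r$ points of an interface.

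\section{Analysis}

Unless stated otherwise, $m$ is fixed, $r\ge r_1$, $h^2\sup|V|\le\varepsilon$, and $U,B$ are as in \eqref{global}.

\subsection{Runge Kutta schemes}

Let $\varrho$ be the amplification polynomial of an explicit Runge Kutta method, with $|\varrho(is)|\le1$ for $|s|\le s_*$. For the classical fourth order method $s_*=2\sqrt2$. The matrix $B$ is symmetric and orthogonally similar to $M+E$. So the method is stable for \eqref{scheme} if
\begin{equation}\label{cfl}
dt\le\frac{s_*h^2}{\|M\|+\|E\|},\qquad\text{where }\|E\|\le Ce^{-cr}.
\end{equation}
Up to the exponentially small term, this is the time step of the homogeneous scheme. There is no stiff term and no need for an implicit stage.

\subsection{Convergence}

\begin{theorem}\label{conv}
For all initial data and all $t\ge0$,
\begin{equation}\label{main}
\|\Psi^I(t)-\Psi(t)\|\le C\,t\,e^{-cr}\,h^{2k-2}\,\|H^k\Psi(0)\|,\qquad k=0,\dots,m .
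\end{equation}
The constants depend only on $p$ and $m$. Under \eqref{cfl}, the same bound holds for the difference of the two Runge Kutta solutions, with $C$ depending also on the method.
\end{theorem}

\begin{proof}
The difference $w=\Psi^I-\Psi$ vanishes at $t=0$ and satisfies
\[
i\partial_tw=h^{-2}(M+E)w+h^{-2}E\Psi .
\]
As $M+E$ is symmetric, $\|w(t)\|\le h^{-2}\int_0^t\|E\Psi\|$. Now use \eqref{global} and $\|M^k\Psi(t)\|=h^{2k}\|H^k\Psi(0)\|$.

For the discrete case put $\nu=dt/h^2$, $\varrho_1=\varrho(-i\nu(M+E))$ and $\varrho_0=\varrho(-i\nu M)$. Both are contractions, and
\[
\varrho_1^n-\varrho_0^n=\sum_{l<n}\varrho_1^{n-1-l}(\varrho_1-\varrho_0)\varrho_0^l .
\]
The middle factor is a fixed linear combination of terms $\nu^{a+b+1}(M+E)^aEM^b$. By \eqref{global} and \eqref{cfl}, each summand applied to $\Psi(0)$ has norm at most $C\nu e^{-cr}\|M^k\Psi(0)\|$. Finally, $n\nu=t/h^2$.
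\end{proof}

Let $V$ and $\Phi(\cdot,0)$ be smooth on the circle, let $\Psi(0)$ be the grid values of the data, and use the norm $\|\cdot\|_h=h^{1/2}\|\cdot\|$. Then $\|H^m\Psi(0)\|_h$ is bounded as $h\to0$. The homogeneous scheme is unitary and has truncation error $O(h^{2p})$. So on bounded time intervals
\[
\|\Psi^I(t)-\Phi(\cdot,t)\|_h\le C\,t\,\big(h^{2p}+e^{-cr}h^{2m-2}\big).
\]
With $m=p+1$, a closure of fixed width gives order $2p$ on the whole grid. For an eighth order stencil this is order eight, against the order three observed in \cite{Reula} and the order six of the standard diagonal norm rate. With $m\ge p+2$, the interface does not contribute to the leading error term at all.

\subsection{Accuracy}

The case $k=0$ of \eqref{main} needs no smoothness. It bounds the interface error by $Ce^{-cr}$ per unit of the scaled time $s=t/h^2$, for every wave on the grid. This dependence on $r$ is optimal up to the constant in the exponent. The lower bound below looks only at data and output outside $|j|\le r$, so no processing inside that zone can avoid it.

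\begin{theorem}\label{lower}
For $p\ge2$ there are $c_1,C_1>0$ with the following property. Let $B$ be any bounded self-adjoint operator on $l^2(\Z)$ with a one-point interface. Let $P_>$ and $P_<$ project on $j>r$ and $j<-r$. If
\[
\|P_>(e^{-isB}-e^{-isA})P_<\|\le\eta s\quad\text{for all }s\ge0 ,
\]
then $\eta\ge c_1e^{-C_1r}$.
\end{theorem}

\begin{proof}
Fix $z$ with $\operatorname{Im}z=1$ such that $q(\mu)-z$ has simple roots $\mu_1,\dots,\mu_p$. From $(B-z)^{-1}=i\int_0^\infty e^{-is(B-z)}ds$ we obtain
\begin{equation}\label{res}
\|P_>(B-z)^{-1}P_<-P_>(A-z)^{-1}P_<\|\le\eta .
\end{equation}
Let $f=P_<f$ and $u=(B-z)^{-1}f$. By \eqref{one}, $(P_+BP_+-z)P_+u=-P_+BP_0u$. So $P_+u$ is determined by the number $u_0$, and the first operator in \eqref{res} has rank at most one.

Define $\kappa_l$ by $2-\kappa_l-\kappa_l^{-1}=\mu_l$ and $0<|\kappa_l|<1$. These numbers are distinct. By partial fractions,
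\[
\big((A-z)^{-1}\big)_{ij}=\sum_{l=1}^pa_l\,\kappa_l^{|i-j|},\qquad a_l=\frac1{q'(\mu_l)(\kappa_l^{-1}-\kappa_l)}\ne0 .
\]
Take the rows $r+1,\dots,r+p$ and the columns $-r-1,\dots,-r-p$. This submatrix is $\mathcal V^T\operatorname{diag}(a_l\kappa_l^{2r+2})\mathcal V$, where $\mathcal V$ is the Vandermonde matrix of the $\kappa_l$. Its least singular value is at least $c_1\min_l|\kappa_l|^{2r}$. As $p\ge2$, this bounds from below its distance to any matrix of rank at most one. The result follows from \eqref{res}.
\end{proof}

Thus a zone of width proportional to $\log(1/\eta)$ is necessary and sufficient for accuracy $\eta$ over all frequencies. In particular, the exponential tails of $U-I$ in Theorem~\ref{exact} cannot be replaced by finite support.

\subsection{Norm preservation}

Since $B$ is symmetric, \eqref{scheme} preserves $\|u\|$ and the energy $\langle u,Bu\rangle$. Since $U$ is orthogonal, $h\sum_j|\Psi^I_j|^2$ is preserved as well. This is the norm of the homogeneous scheme. No boundary weights enter, and no dissipation is used.

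\subsection{More dimensions and time dependent potentials}

On a Cartesian grid with $V=\sum_lV_l(x_l)$, the evolution is a tensor product of one dimensional ones. The scheme then applies in each direction, also for crossing interfaces, and the errors add.

For a general real smooth potential $V(x,y,t)$, with $x$ on a circle and $y$ on a torus of any dimension (possibly zero), we take the interfaces to be planes $x=\mathrm{const}$. Let $A_\perp$ be the sum of the operators $A$ in the $y$ directions, and put $\mathcal D=A_\perp-ih^2\partial_t$. The homogeneous scheme is $(\mathcal D+A+h^2V)\Psi=0$. We obtain transparency to any order with a zone of logarithmic width, by an expansion of the kind used in adiabatic perturbation theory \cite{Nenciu}.

\begin{theorem}\label{general}
Fix $n\ge1$ and $t_*>0$. Let $h$ be small and $r\ge(n+2)\gamma^{-1}\log(1/h)$, with interfaces at least $2r+2p+1$ layers apart. There are a Hermitian $B(t)$, satisfying \eqref{one} in the $x$ index at each interface, and an invertible $R(t)$ with the following properties. They differ from $A+h^2V$ and $I$ only within $r$ layers of the interfaces, and their stencil widths in $y$ do not depend on $h$. For all data, the solution of $(\mathcal D+B)u=0$, $u(0)=R(0)\Psi(0)$, has constant norm and satisfies
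\[
\|R(t)^{-1}u(t)-\Psi(t)\|\le C\,t\,h^n\|\Psi(0)\|,\qquad 0\le t\le t_* .
\]
\end{theorem}

\begin{proof}
As before, it is enough to construct the blocks for one interface on the line. Call an operator \emph{admissible} if it is a fixed finite sum of grid shifts in $y$ whose coefficients are smooth functions of $(y,t)$ with values in the bounded operators on $\mathcal H$, with every derivative bounded uniformly in $h$. Admissible operators form an algebra that contains $V$, $U_0$ and $B_0$. The derivation $\partial Z=h^{-1}[\mathcal D,Z]$ preserves this algebra, because the commutator with a shift replaces a coefficient by one of its differences.

Apply $Z(\cdot)$ from \eqref{syl} to the coefficients, and put $S(Y)=Z(Y)-Z(Y)^*$. For admissible $Y=P_+YP_-$, the operator $S(Y)$ is admissible and anti-Hermitian, its coefficients and their derivatives are bounded in $\K_\gamma$, and \eqref{lin} still holds. For a real parameter $\tau$ let $S=\sum_{k=2}^{n+1}\tau^kS(Y_k)$ and
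\[
\mathcal R(\tau)=e^{-S}U_0^T,\qquad
\mathcal B(\tau)=e^{-S}\big(B_0+\tau^2U_0^TVU_0\big)e^{S}+\tau e^{-S}\partial e^{S}.
\]
Then $\mathcal R$ is unitary, $\mathcal B$ is Hermitian, and
\[
(\mathcal D+\mathcal B(h))\,\mathcal R(h)=\mathcal R(h)\,(\mathcal D+A+h^2V).
\]
The coefficients of $\tau^0$ and $\tau^1$ in $P_+\mathcal BP_-$ vanish. By \eqref{lin}, for $2\le k\le n+1$ the coefficient of $\tau^k$ is $Y_k$ plus an admissible expression in $V$ and the $Y_l$ with $l<k$. Choose the $Y_k$ successively so that these coefficients vanish too.

Replace $\mathcal B$ and $\mathcal R$ by their Taylor polynomials of degree $n+1$, evaluated at $\tau=h$. The first is Hermitian and satisfies \eqref{one}. Their differences from $A+h^2V$ and $I$ have coefficients bounded, with their derivatives, in $\K_\gamma$. Multiply these differences by $\chi$ on both sides, and call the resulting operators $B$ and $R$. The cutoff preserves \eqref{one} and commutes with $\partial$. By \eqref{cut} and $e^{-\gamma r}\le h^{n+2}$,
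\[
(\mathcal D+B)R-R(\mathcal D+A+h^2V)=O(h^{n+2}),\qquad R^*R=I+O(h^{n+2})
\]
in operator norm. Duhamel's formula gives $\|u-R\Psi\|\le Cth^n\|\Psi(0)\|$, and $\|R^{-1}\|\le2$ for small $h$.
\end{proof}

\section{Conclusions}

For centered approximations of the Schr\"odinger equation, the number of values that must cross an interface need not grow with the order. One value in each direction reproduces the homogeneous scheme exactly if the closure may have exponentially decaying tails. With $r$ modified rows the difference is exponentially small in $r$, which is the best possible, and it is of any prescribed order in $h$ for smooth solutions. The norm is preserved and the explicit time step is essentially unchanged.

The price is a dense block of size $O(r)$ at each end of a grid, computed in advance from the stencil and the potential. We have not evaluated the constants $c$ and $r_1$, so the width needed in practice remains to be measured. Grids of different spacing, which SBP couplings handle, are not covered here, and neither are crossing interfaces with a nonseparable potential.

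\end{document}
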